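# Separability from spectrum at a dimension-independent eigenvalue ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondra *et al.* showed that a bipartite state is absolutely separable if the ratio $R$ of its largest and smallest eigenvalues is at most $(d+1)/(d-1)$, where $d$ is the smaller local dimension. This window closes as $d$ grows. We characterize absolute separability exactly in a window that stays open. There is a universal constant $c>0$ such that, for every $d$, a state on $\mathbb C^d\otimes\mathbb C^d$ with $R\le 1+c$ is absolutely separable if and only if it has positive partial transpose (PPT) under every global unitary. It follows that all but an exponentially small fraction of absolutely PPT spectra are absolutely separable. The proof rests on a new region around the maximally mixed state in which the PPT criterion is sufficient for separability. This region also shows that extracting PPT entanglement requires a polynomially larger value of $R-1$ than extracting entanglement of any kind.

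---

Noise limits the entanglement that a quantum device can create. If a bipartite state is mixed enough, no global unitary entangles it, and the state is called *absolutely separable* (AS) [1]. Deciding this property from the eigenvalues is the separability-from-spectrum problem [2]. The partial transpose [3] gives a necessary condition: an AS state must be *absolutely PPT* (APPT), meaning PPT after every global unitary. Hildebrand described the APPT spectra by finitely many linear matrix inequalities [4]. The two classes agree when one party is a qubit [5]. Whether they agree in any other dimension is open [6, 7].

Several sufficient conditions are known. Let $2\le d=d_A\le d_B$ and $D=d_Ad_B$, and let $\lambda_1\ge\dots\ge\lambda_D$ be the eigenvalues of $\rho$. Gurvits and Barnum proved that $\rho$ is AS if $\operatorname{Tr}\rho^2\le1/(D-1)$ [8]. Kondra *et al.* proved that it is AS if

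$$R(\rho):=\frac{\lambda_1}{\lambda_D}\le\frac{d+1}{d-1}. \tag{1}$$

They also showed that (1) characterizes the *completely absolutely separable* (CAS) states, which no probabilistic unital channel can entangle [9]. Tran [10] extended both (1) and the linear-map criteria of Ref. [11] to the polytope

$$\sum_{j=1}^{d-1}\lambda_j\le2\lambda_D+\sum_{j=1}^{d-1}\lambda_{D-j}, \tag{2}$$

which was previously known to be APPT [12].

Larger families of spectra have been reached only with conclusions weaker than separability. Regular, Dutka and Johnston proved that APPT states have Schmidt number at most two [7]. Johnston and Lovitz proved that states remain undistillable under all unitaries when $R-1$ is below a constant times $d^{-1/2}$ [13].

In this letter, we prove that AS and APPT coincide for all spectra whose eigenvalue ratio lies below a threshold that depends only on $d_B/d_A$. For equal local dimensions, the threshold is a universal constant larger than one. The range of $R-1$ in which absolute separability is completely understood thereby grows from order $1/d$ to order one.

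*Absolute separability beyond the CAS threshold.—* Let $\Gamma$ denote partial transposition on $A$. If $|\psi\rangle$ has Schmidt coefficients $x_1,\dots,x_d\ge0$, the eigenvalues of $|\psi\rangle\langle\psi|^\Gamma$ are the numbers $x_i^2$, the numbers $\pm x_ix_j$ with $i<j$, and $D-d^2$ zeros. List them as $\mu_1(x),\dots,\mu_D(x)$. Then $\rho$ is APPT if and only if [4]

$$\sum_k\lambda_{\pi(k)}\,\mu_k(x)\ge0\quad\text{for all }x\text{ and all permutations }\pi. \tag{3}$$

Our main result shows that this necessary condition for absolute separability is also sufficient at bounded eigenvalue ratio.

**Theorem 1.** *There is a universal constant $c\in(0,1)$ such that the following hold for all $2\le d_A\le d_B$.*

*(a) If $R(\rho)\le1+c\,(d_A/d_B)^{60}$, then $\rho$ is absolutely separable if and only if it is absolutely PPT. For $d_A=d_B$ the hypothesis reads $R(\rho)\le1+c$.*

*(b) Let $0<\eta\le1$. If $\rho$ is absolutely PPT and $R(\rho)\le1+c\,\eta^{120}$, then $(1-\eta)\rho+\eta I/D$ is absolutely separable.*

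Part (a) is exact and includes the boundary of the APPT set. Part (b) covers arbitrarily unbalanced systems, at the price of a noise fraction that depends on neither dimension. We have not optimized the exponents, and the proof gives a very small $c$. The gain over (1) is therefore a statement about high dimensions.

*A region in which PPT implies separability.—* Theorem 1 follows from a criterion for individual states. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

**Theorem 2.** *There is a universal constant $K_0$ with the following property. Let $K\ge K_0$ and $\rho\propto I+\Delta_1+\Delta_2$, where $\Delta_1,\Delta_2$ are Hermitian and*

$$\|\Delta_1\|\le\frac{1-1/K}{d},\qquad\|\Delta_2\|_2\le K,\qquad\|\Delta_2\|\le K^{-120}. \tag{4}$$

*Then $\rho$ is separable if and only if $\rho^\Gamma\ge0$.*

If $\Delta_2=0$, the PPT condition holds automatically, and the limit $K\to\infty$ gives back the criterion (1). If $\Delta_1=0$, the theorem can be compared with the Gurvits–Barnum ball $\|\Delta_2\|_2\le1$. For PPT states, the radius of that ball can be made as large as we like, provided the perturbation is spread over many eigenvalues.

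The difficulty is that $\rho^\Gamma$ may be singular. The state then lies on the boundary of the separable set, where no approximation error can be absorbed. The proof deals with this in three steps.

First, we isolate the small eigenvalues of $\rho^\Gamma$ using a subspace of bounded dimension that contains only highly entangled vectors (Sec. D of the Supplemental Material). Second, we eliminate this subspace from an arbitrary entanglement witness. The operator that remains is almost block-positive, with an error proportional to *its own* norm rather than that of the witness (Sec. B). Third, we show that such an operator has nonnegative expectation in $\rho^\Gamma$ (Secs. C and E). In Sec. F we deduce Theorem 1 by showing that (3) forces the Hilbert–Schmidt bound in (4).

*Applications.—* The first consequence replaces the local dimension in (1) by a multiplicity.

**Corollary 1.** *Let $\ell$ be an integer with $1+2/c\le\ell\le d$. Suppose that at most $\ell(\ell-1)/2$ eigenvalues of a state $\rho$ on $\mathbb C^d\otimes\mathbb C^d$ exceed its smallest eigenvalue. Then $\rho$ is absolutely separable whenever*

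$$R(\rho)\le\frac{\ell+1}{\ell-1}.$$

*This bound is optimal for every such $\ell$ and $d$.*

For $d>\ell(\ell-1)/2$, the extremal states in Corollary 1 lie outside the convex hull of the purity ball and the polytope (2); see Sec. G. They are thus missed by every convex combination of the criteria in Refs. [8–11].

The second consequence is that the two classes agree for almost all spectra (Sec. H).

**Corollary 2.** *On $\mathbb C^d\otimes\mathbb C^d$, the APPT spectra that are not absolutely separable make up at most a fraction $d^2e^{1-cd/180}$ of the Euclidean volume of all APPT spectra.*

The closest earlier volume result concerns a different limit. For fixed $d_A$ and $d_B\to\infty$, the two volumes agree up to a factor depending on $d_A$ [10].

The third consequence concerns extraction from purity. A probabilistic unital channel converts a full-rank state $\rho$ into $\sigma$ with nonzero probability exactly when $R(\rho)\ge R(\sigma)$ [9, 14]. By (1), entanglement becomes extractable at $R-1\approx2/d$. PPT entanglement appears only later (Sec. I).

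**Corollary 3.** *On $\mathbb C^d\otimes\mathbb C^d$ with $d$ sufficiently large, no PPT entangled state can be extracted from a state with $R-1\le2d^{-120/121}$. A PPT entangled state can be extracted from every full-rank state with $R-1\ge Cd^{-1/2}$, where $C$ is universal.*

The example behind the second statement also shows that the exponent $120$ in (4) cannot be lowered below $2$.

*An explicit condition for small dimensions.—* Since $c$ is small, we add an elementary strengthening of (1) with no unspecified constants (Sec. J).

**Proposition 1.** *Let $\rho\propto I+\Delta$. If the $d^2$ largest eigenvalues of $\Delta^2$ sum to at most one, then $\rho$ is absolutely separable.*

This contains both (1) and the purity ball. On $\mathbb C^3\otimes\mathbb C^5$, consider the spectrum proportional to seven copies of $6/5$, seven copies of $4/5$, and one copy of $1/5$. The sum in Proposition 1 equals $24/25$, so this spectrum is AS. It has $R=6$, violates (2), and has purity $365/5041>1/14$.

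*Conclusion and final remarks.—* For systems with comparable local dimensions, the partial transpose decides absolute separability throughout a window of eigenvalue ratios that does not shrink with the dimension. In large $d\times d$ systems this window contains the CAS set and nearly all APPT spectra.

The full equality of AS and APPT remains open. Any counterexample with equal local dimensions must have $R>1+c$. By Lemma 5 below, the number of its eigenvalues that deviate from the bulk by a given relative amount is bounded independently of $d$. What is left of the problem for equal dimensions therefore concerns spectra with a bounded number of outliers. It would also be useful to remove the noise in Theorem 1(b) and to find the true exponent in Corollary 3.

# Supplemental Material

## A. Notation and basic estimates

The symbols $\lesssim$ and $O(\cdot)$ hide universal constants only. For Hermitian $X$, its negative part is $X_-\ge0$. For a projection $P$ we put $P^\perp=I-P$.

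Write an operator on $\mathcal H_A\otimes\mathcal H_B$ as $X=\sum_{ij}|i\rangle\langle j|\otimes X_{ij}$. For $u,v\in\mathcal H_A$, define the following operators on $\mathcal H_B$:

$$X_B=\operatorname{Tr}_AX,\qquad X(u,v)=\sum_{ij}\bar u_iv_jX_{ij},\qquad X(u)=X(u,u).$$

Similarly, write a map $S:\mathbb C^r\to\mathcal H_A\otimes\mathcal H_B$ as $S=\sum_i|i\rangle\otimes S_i$, and put $S_u=\sum_i\bar u_iS_i$. Then $S^\dagger(u\otimes b)=S_u^\dagger b$ and $(SS^\dagger)_B=\sum_iS_iS_i^\dagger$.

An $n\times n$ block matrix whose blocks have norm at most $\varepsilon$ has norm at most $n\varepsilon$. In particular, $\|X^\Gamma\|\le d\|X\|$. We also need

$$\|(XY)^\Gamma\|\le\|(XX^\dagger)_B\|^{1/2}\,\|(Y^\dagger Y)_B\|^{1/2}. \tag{5}$$

To see this, take $\xi=\sum_j|j\rangle\otimes\xi_j$ and $\zeta=\sum_i|i\rangle\otimes\zeta_i$, and apply Cauchy–Schwarz to

$$\langle\xi|(XY)^\Gamma|\zeta\rangle=\sum_{ijk}\langle X_{ik}^\dagger\xi_j|Y_{kj}\zeta_i\rangle .$$

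Throughout, $g\in\mathcal H_A$ is a standard complex Gaussian vector, with $\mathbb E\,g_i\bar g_j=\delta_{ij}$. Put $w_{ij}=\bar g_ig_j-\delta_{ij}$. By Wick's formula, the $w_{ij}$ are centered and orthonormal, and

$$\mathbb E\,w_{ij}w_{kl}w_{pq}=\delta_{jk}\delta_{lp}\delta_{qi}+\delta_{jp}\delta_{qk}\delta_{li}. \tag{6}$$

If $f$ is a matrix-valued polynomial of degree at most three in $g$ and $\bar g$, then

$$(\mathbb E\|f\|_2^8)^{1/8}\lesssim(\mathbb E\|f\|_2^2)^{1/2}\lesssim\mathbb E\|f\|_2. \tag{7}$$

For scalar $f$, the first inequality is Gaussian hypercontractivity [15]. It extends to matrices by the triangle inequality in $L^4$, applied to $\sum_{\alpha\beta}|f_{\alpha\beta}|^2$. The second inequality follows from the first by Hölder's inequality.

To a Hermitian operator $V$ we attach two numbers:

$$N(V)^2=\mathbb E\|V(g)\|_2^2=\|V\|_2^2+\|V_B\|_2^2,\qquad\nu(V)^2=\mathbb E\|V(g)_-\|_1^2 .$$

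The first measures the size of $V$. The second vanishes exactly when $V$ is block-positive, that is, nonnegative on all product vectors.

## B. Operators that are block-positive on a subspace

**Lemma 1.** *Let $S,T:\mathbb C^r\to\mathcal H_A\otimes\mathcal H_B$ satisfy $S^\dagger S=T^\dagger S=I$ and $\|(SS^\dagger)_B\|\le\kappa$. Let $V$ be Hermitian with $VS=0$, and suppose that $V$ is nonnegative on every product vector in $\ker T^\dagger$. Then*

$$\nu(V)\lesssim\sqrt{\kappa r}\,\|T\|_2^2\,N(V). \tag{8}$$

*Moreover, for any elements $|\alpha\rangle,|\beta\rangle$ of an orthonormal basis of $\mathcal H_B$,*

$$\|(I\otimes\langle\alpha|)V(I\otimes|\beta\rangle)\|_1\le2(1+2\sqrt r)\,N(V). \tag{9}$$

*Proof.* Write $N=N(V)$. For a unit vector $b\in\mathcal H_B$, put $V[b]=(I\otimes\langle b|)V(I\otimes|b\rangle)$. This operator is nonnegative on the subspace $\{a:T^\dagger(a\otimes b)=0\}$, which has codimension at most $r$. It therefore has at most $r$ negative eigenvalues, and

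$$\|V[b]\|_1=\operatorname{Tr}V[b]+2\|V[b]_-\|_1\le\|V_B\|+2\sqrt r\,\|V\|_2\le(1+2\sqrt r)N.$$

Polarization gives (9).

For (8) we may assume $r\ge1$, so that $\|T\|_2\ge1$. Put $G=T_g^\dagger S_g$. Its mean is $T^\dagger S=I$, and

$$\mathbb E\|G-I\|_2^2=\sum_{ij}\|T_i^\dagger S_j\|_2^2\le\kappa\|T\|_2^2. \tag{10}$$

Next we bound $V(g)S_g=\sum_{ijk}\bar g_ig_j\bar g_k\,V_{ij}S_k$. Write

$$\bar g_ig_j\bar g_k=h_{ijk}+\delta_{ij}\bar g_k+\delta_{jk}\bar g_i .$$

By Wick's formula, the $h_{ijk}$ are orthogonal to all polynomials of degree one, and

$$\mathbb E\,h_{ijk}\bar h_{i'j'k'}=\delta_{jj'}(\delta_{ii'}\delta_{kk'}+\delta_{ik'}\delta_{ki'}).$$

The term with $\delta_{jk}$ contributes nothing, because $VS=0$. The term with $\delta_{ij}$ contributes $V_BS_g$. Hence

$$\mathbb E\|V(g)S_g\|_2^2\le2\sum_{ijk}\|V_{ij}S_k\|_2^2+\sum_k\|V_BS_k\|_2^2\le2\kappa N^2. \tag{11}$$

By hypothesis, $V(g)$ is nonnegative on $\ker T_g^\dagger$. We use this in two ways, depending on $G$.

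Suppose first that $\|G-I\|_2>1/2$. Since $V(g)$ has at most $r$ negative eigenvalues,

$$\|V(g)_-\|_1\le\sqrt r\,\|V(g)\|_2\le2\sqrt r\,\|G-I\|_2\,\|V(g)\|_2. \tag{12}$$

Suppose instead that $\|G-I\|_2\le1/2$. Then $\|G^{-1}\|\le2$, and $J=S_gG^{-1}T_g^\dagger$ satisfies $T_g^\dagger(I-J)=0$. Thus $(I-J)^\dagger V(g)(I-J)\ge0$. The trace-norm distance from $V(g)$ to any positive operator is at least $\|V(g)_-\|_1$, so

$$\begin{aligned}\|V(g)_-\|_1&\le\|V(g)J+J^\dagger V(g)-J^\dagger V(g)J\|_1\\&\le(2+\|J\|)\,\|V(g)J\|_1\\&\le4\bigl(1+\|S_g\|_2\|T_g\|_2\bigr)\,\|V(g)S_g\|_2\,\|T_g\|_2 .\end{aligned} \tag{13}$$

For every $g$, the sum of the right-hand sides of (12) and (13) bounds $\|V(g)_-\|_1$. Each term in this sum is a product of at most four norms of polynomials of degree at most three. We apply Hölder's inequality and (7), and insert (10), (11), $\mathbb E\|S_g\|_2^2=r$ and $\mathbb E\|T_g\|_2^2=\|T\|_2^2$. The result is

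$$\nu(V)\lesssim\sqrt{\kappa r}\,\|T\|_2N+\bigl(1+\sqrt r\,\|T\|_2\bigr)\sqrt\kappa\,\|T\|_2N,$$

which implies (8). ∎

## C. Bounds for almost block-positive operators

The next lemma tests $V$ against explicit separable operators. Part (ii) uses the operator Poisson kernel of dilation theory [16], and is a stable version of the witness bound of Ref. [9]. Part (iii) uses a squared Gaussian polynomial. For Hermitian $Z$, this test and the accompanying Wick identity appear in Lemma 11 of Ref. [13].

**Lemma 2.** *Let $V$ be Hermitian, and put $N=N(V)$ and $\nu=\nu(V)$.*

*(i) $N\lesssim\operatorname{Tr}V+2\nu$.*

*(ii) If $K\ge1$ and $\Delta_1$ is Hermitian with $\|\Delta_1\|\le(1-1/K)/d$, then*

$$\operatorname{Tr}(V\Delta_1^\Gamma)\ge-\Bigl(1-\frac1{2K}\Bigr)\operatorname{Tr}V-4K\nu .$$

*(iii) For any operator $Z$, put $\omega(Z)=\|Z\|+\|Z^\Gamma\|+\|(ZZ^\dagger)_B\|^{1/2}$. Then, for all $s>0$,*

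$$\operatorname{Tr}[V(Z+Z^\dagger)]\ge-\frac{\operatorname{Tr}V}s-s\,\omega(Z)\|Z\|_2\,N-O\bigl(s^{-1}+s\|Z\|_2^2\bigr)\,\nu .$$

*Proof.* (i) We have $\|V(g)\|_2\le\|V(g)\|_1=\operatorname{Tr}V(g)+2\|V(g)_-\|_1$. Take expectations and use (7).

(ii) Let $u,v$ be uniform on the sphere of radius $\sqrt d$ in $\mathcal H_A$, and let $z$ be uniform on the unit circle, all three independent. Put

$$t=1-\frac1{2K},\qquad F=\frac1t\,\Delta_1^\Gamma(v,u)=\frac1t\,\Delta_1(\bar u,\bar v),\qquad a=\frac{u+zv}{\sqrt2}.$$

Then $\|F\|\le(1-1/K)/t\le t$. The operator

$$X=I+\sum_{l\ge1}\bigl(\bar z^lF^l+z^l(F^\dagger)^l\bigr)=(I-\bar zF)^{-1}(I-FF^\dagger)(I-zF^\dagger)^{-1}$$

satisfies $0\le X\le4K\,I$. We expand

$$2V(a)=V(u)+V(v)+zV(u,v)+\bar zV(v,u)$$

and average first over $z$ and then over $u,v$. This gives

$$\mathbb E\operatorname{Tr}[V(a)X]=\operatorname{Tr}V+\operatorname{Re}\,\mathbb E\operatorname{Tr}[V(u,v)F]=\operatorname{Tr}V+\frac1t\operatorname{Tr}(V\Delta_1^\Gamma).$$

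The left-hand side is at least $-4K\,\mathbb E\|V(a)_-\|_1$. Both $a$ and $g$ have unitarily invariant distributions and mean squared length $d$. The function $a\mapsto\|V(a)_-\|_1$ is homogeneous of degree two, so

$$\mathbb E\|V(a)_-\|_1=\mathbb E\|V(g)_-\|_1\le\nu .$$

Multiplying by $t$ proves (ii).

(iii) Put $Z^\circ=\sum_{ij}w_{ij}Z_{ij}$ and $X=(I+sZ^\circ)(I+sZ^\circ)^\dagger\ge0$. We use $V(g)=V_B+\sum_{ij}w_{ij}V_{ij}$, the orthonormality of the $w_{ij}$, and (6). They give

$$\begin{aligned}\mathbb E\operatorname{Tr}[V(g)X]={}&\operatorname{Tr}V+s\operatorname{Tr}[V(Z+Z^\dagger)]\\&+s^2\Bigl(\operatorname{Tr}[V_B(ZZ^\dagger)_B]+\operatorname{Tr}[VZZ^\dagger]+\operatorname{Tr}[V^\Gamma Z^\Gamma(Z^\Gamma)^\dagger]\Bigr).\end{aligned}$$

The operators $(ZZ^\dagger)_B$, $ZZ^\dagger$ and $Z^\Gamma(Z^\Gamma)^\dagger$ are positive, and each has trace $\|Z\|_2^2$. Every $Y\ge0$ obeys $\|Y\|_2^2\le\|Y\|\operatorname{Tr}Y$. By Cauchy–Schwarz, the bracket is therefore at most $\omega(Z)\|Z\|_2N$.

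On the other hand, $\|X\|\le2+2s^2\|Z^\circ\|_2^2$ and $\mathbb E\|Z^\circ\|_2^2=\|Z\|_2^2$. By (7),

$$\mathbb E\operatorname{Tr}[V(g)X]\ge-\nu\,(\mathbb E\|X\|^2)^{1/2}\ge-O\bigl(1+s^2\|Z\|_2^2\bigr)\,\nu .$$

Combining the two estimates and dividing by $s$ proves (iii). ∎

## D. Isolating the small eigenvalues of the partial transpose

A projection $Q$ on $\mathcal H_B$ is identified below with $I\otimes Q$. Multiplication by $Q$ commutes with $\Gamma$.

**Lemma 3.** *Let $E$ be Hermitian with $\|E\|_2\le K$ and $\|E^\Gamma\|\le\varepsilon$, and let $\theta,\kappa>0$. There are a projection $Q$ on $\mathcal H_B$, a projection $P$ on $\mathcal H_A\otimes\mathcal H_B$, and an operator $Z$ such that*

$$P^\perp EP^\perp=QEQ+P^\perp(Z+Z^\dagger)P^\perp. \tag{14}$$

*They satisfy*

$$\operatorname{rank}Q\le\frac{K^2}{\kappa\theta^2},\qquad\operatorname{rank}P\le\frac{K^2}{\theta^2},\qquad\|P_B\|\le\kappa,$$

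$$\|Z\|_2\le K,\qquad\|Z\|\le\theta,\qquad\|(ZZ^\dagger)_B\|\le\kappa\theta^2,\qquad\|Z^\Gamma\|\le\varepsilon+K\sqrt\kappa .$$

*Proof.* Let $Q$ be the spectral projection of $(E^2)_B$ for eigenvalues above $\kappa\theta^2$. The bound on its rank follows from $\operatorname{Tr}E^2\le K^2$. The operator $Y=Q^\perp E$ satisfies $\|Y\|_2\le K$ and $\|(YY^\dagger)_B\|\le\kappa\theta^2$.

Let $P$ be the spectral projection of $YY^\dagger$ for eigenvalues above $\theta^2$. Then $P\le YY^\dagger/\theta^2$, which gives both bounds on $P$. Also $PQ=0$, since the range of $P$ lies in the range of $Y$.

Put $Y'=Y(I+Q)/2$ and $Z=P^\perp Y'$. Since $I+Q=Q^\perp+2Q$, we have

$$E=QEQ+Y'+Y'^\dagger .$$

Compressing by $P^\perp$ gives (14).

Next, $ZZ^\dagger\le P^\perp YY^\dagger P^\perp$, and the latter operator is bounded by both $YY^\dagger$ and $\theta^2I$. This gives the first three bounds on $Z$.

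Finally, $Z^\Gamma=Q^\perp E^\Gamma(I+Q)/2-(PY')^\Gamma$. The first term has norm at most $\varepsilon$. By (5), the second has norm at most $\sqrt\kappa\,\|Y'\|_2\le K\sqrt\kappa$. ∎

The following lemma is the only place where positivity of the partial transpose will be used.

**Lemma 4.** *Let $\tau\ge0$, and let $P=SS^\dagger$ for an isometry $S:\mathbb C^r\to\mathcal H_A\otimes\mathcal H_B$ with $2r\le D$. Suppose that $\sigma=P^\perp\tau P^\perp$ satisfies $\sigma\ge\alpha P^\perp$ for some $\alpha>0$. Then there are maps $M_\pm:\mathcal H_A\otimes\mathcal H_B\to\mathbb C^r$ with $M_\pm S=0$ and $\|M_\pm\|^2\le2\|\tau\|/\alpha$ such that*

$$\tau=\tfrac12\bigl(L_+\sigma L_+^\dagger+L_-\sigma L_-^\dagger\bigr),\qquad L_\pm=P^\perp+SM_\pm . \tag{15}$$

*Proof.* Inverses of $\sigma$ are taken on the range of $P^\perp$ and extended by zero. Put $M_0=S^\dagger\tau\sigma^{-1}$. The Schur complement $\Lambda=S^\dagger\tau S-M_0\sigma M_0^\dagger$ is positive semidefinite, because $\tau\ge0$. Choose an isometry $U$ from $\mathbb C^r$ into the range of $P^\perp$, and set

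$$M_\pm=M_0\pm\Lambda^{1/2}U^\dagger\sigma^{-1/2}.$$

The average of $M_\pm\sigma$ over the two signs is $S^\dagger\tau P^\perp$. The average of $M_\pm\sigma M_\pm^\dagger$ is $S^\dagger\tau S$. These two identities give (15). The second also gives

$$\alpha M_\pm M_\pm^\dagger\le M_\pm\sigma M_\pm^\dagger\le2S^\dagger\tau S,$$

which proves the norm bound. ∎

## E. Proof of Theorem 2

Separable states are PPT, so only the converse needs proof. Put $E=\Delta_2^\Gamma$ and assume

$$\tau=I+\Delta_1^\Gamma+E\ge0 .$$

Partial transposition preserves separability. It therefore suffices to show that $\operatorname{Tr}(W\tau)\ge0$ for every block-positive $W$ [3]. Throughout, $K$ exceeds a sufficiently large universal constant $K_0$.

*Step 1: decomposing $\tau$.* Apply Lemma 3 with

$$\theta=K^{-4},\qquad\kappa=K^{-44},\qquad\varepsilon=K^{-120}.$$

This gives

$$r:=\operatorname{rank}P\le K^{10},\qquad n:=\operatorname{rank}Q\le K^{54},\qquad\omega(Z)\lesssim K^{-4}.$$

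Moreover, $r=\operatorname{Tr}P_B\le\kappa d_B\le D/2$.

In an orthonormal basis of the range of $Q$, write

$$QEQ=\sum_{\alpha,\beta=1}^nE^{\alpha\beta}\otimes|\alpha\rangle\langle\beta|. \tag{16}$$

Each $E^{\alpha\beta}$ is the transpose of a block of $\Delta_2$, so $\|E^{\alpha\beta}\|\le\varepsilon$ and $\|QEQ\|\le n\varepsilon$. We also have $\|\Delta_1^\Gamma\|\le1-1/K$. By (14),

$$\sigma=P^\perp\tau P^\perp\ge\Bigl(\frac1K-n\varepsilon-2\theta\Bigr)P^\perp\ge\frac1{2K}P^\perp .$$

Since $\|\tau\|\le2+K\le2K$, Lemma 4 gives the decomposition (15) with $\|M_\pm\|^2\le8K^2$.

*Step 2: reducing the witness.* Fix one of the two signs, drop it from the notation, and put

$$V=L^\dagger WL,\qquad T=S-M^\dagger .$$

By (15), it is enough to prove $\operatorname{Tr}(V\sigma)\ge0$.

From $MS=0$ we get $VS=0$ and $T^\dagger S=I$. If $T^\dagger x=0$, then $Mx=S^\dagger x$, and hence $Lx=x$. For a product vector $x\in\ker T^\dagger$ it follows that

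$$\langle x|V|x\rangle=\langle x|W|x\rangle\ge0 .$$

Thus Lemma 1 applies, with $\|T\|_2^2=r+\|M\|_2^2\lesssim K^{12}$. Writing $N=N(V)$, we obtain

$$\nu(V)\lesssim K^{-22}K^5K^{12}\,N=K^{-5}N. \tag{17}$$

For large $K$, the term $2\nu$ in Lemma 2(i) can be absorbed into the left-hand side. Hence

$$N\lesssim\operatorname{Tr}V. \tag{18}$$

*Step 3: estimating the expectation.* Since $V=P^\perp VP^\perp$, Eq. (14) gives

$$\operatorname{Tr}(V\sigma)=\operatorname{Tr}V+\operatorname{Tr}(V\Delta_1^\Gamma)+\operatorname{Tr}[V(Z+Z^\dagger)]+\operatorname{Tr}(VQEQ).$$

By Lemma 2(ii) and (17),

$$\operatorname{Tr}V+\operatorname{Tr}(V\Delta_1^\Gamma)\ge\frac{\operatorname{Tr}V}{2K}-O(K^{-4})N .$$

By Lemma 2(iii) with $s=4K$, and again (17),

$$\operatorname{Tr}[V(Z+Z^\dagger)]\ge-\frac{\operatorname{Tr}V}{4K}-O(K^{-2})N .$$

By (9) and (16),

$$|\operatorname{Tr}(VQEQ)|\le2n^2\varepsilon(1+2\sqrt r)N=O(K^{-7})N .$$

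Adding these bounds and using (18), we find

$$\operatorname{Tr}(V\sigma)\ge\Bigl(\frac1{4K}-O(K^{-2})\Bigr)\operatorname{Tr}V\ge0$$

for $K\ge K_0$. ∎

## F. Proof of Theorem 1

We first show that an APPT spectrum consists of a narrow bulk and an excess of bounded Hilbert–Schmidt norm. Hilbert–Schmidt estimates are also combined with the APPT condition in Ref. [7].

**Lemma 5.** *Let $d\ge4$ and $h=d(d-1)/2$, and let $\rho$ be APPT. Then $\bar\lambda=(\lambda_h+\lambda_{D+1-h})/2$ is positive, and $\rho=\bar\lambda(I+\Delta_1+\Delta_2)$ with Hermitian $\Delta_1,\Delta_2$ satisfying*

$$\|\Delta_1\|\le\frac1{d-2},\qquad\|\Delta_2\|_2\le18,\qquad\|\Delta_2\|\le\|\Delta_1+\Delta_2\|\le R(\rho)-1 .$$

*Proof.* The gaps $\gamma_k=\lambda_k-\lambda_{D+1-k}$, for $1\le k\le h$, are nonnegative and nonincreasing.

Label the pairs $i<j$ bijectively by $k(i,j)\in\{1,\dots,h\}$. In (3), match $-x_ix_j$ with $\lambda_k$ and $+x_ix_j$ with $\lambda_{D+1-k}$, where $k=k(i,j)$. All remaining eigenvalues are at most $\lambda_h$. Hence, for every labeling and every $x\ge0$,

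$$\sum_{i<j}x_ix_j\,\gamma_{k(i,j)}\le\lambda_h\sum_ix_i^2. \tag{19}$$

Taking all $x_i=1$ gives $\sum_k\gamma_k\le d\lambda_h$. If $\lambda_h$ were zero, this would force $\lambda_1=\lambda_D=0$. Therefore $\bar\lambda>0$.

Put $t=\gamma_h/(2\bar\lambda)$, so that $\lambda_h=\bar\lambda(1+t)$. The same inequality gives $h\gamma_h\le d\lambda_h$, that is, $(d-1)t\le1+t$. Thus

$$t\le\frac1{d-2},\qquad\lambda_h\le\frac32\bar\lambda .$$

To bound the squares of the gaps, put $q=\lfloor(d-1)/3\rfloor$ and $p=q(q+1)$. Then $d^2/18\le p\le h$. Let $y$ be a nonnegative, nonincreasing unit vector of which $(\gamma_1,\dots,\gamma_p)$ is a multiple. Choose

$$x=\bigl(1;\ \ y_1,\dots,y_q;\ \ \underbrace{q^{-1/2},\dots,q^{-1/2}}_{q};\ \ \sqrt q\,y_q,\sqrt q\,y_{2q},\dots,\sqrt q\,y_{q^2}\bigr),$$

padded with zeros to length $d$. Each of the four groups has squared norm at most one. For the last group this holds because $y$ is nonincreasing.

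We label the pairs as follows.

- For $k\le q$, the pair formed by the first entry and the $k$th entry of the second group receives the label $k$. Its product is $y_k$.
- For $1\le i,j\le q$, the pair formed by the $i$th entry of the third group and the $j$th entry of the fourth receives the label $jq+i$. Its product is $y_{jq}\ge y_{jq+i}$.

The other pairs are labeled arbitrarily, and they contribute nonnegative terms to (19). Therefore

$$\Bigl(\sum_{k\le p}\gamma_k^2\Bigr)^{1/2}=\sum_{k\le p}y_k\gamma_k\le4\lambda_h\le6\bar\lambda .$$

Since the gaps are nonincreasing and $h/p\le9$, we get $\sum_{k\le h}\gamma_k^2\le324\,\bar\lambda^2$.

Now put $\Delta=\rho/\bar\lambda-I$. Then $\|\Delta\|\le R(\rho)-1$, because $\lambda_D\le\bar\lambda\le\lambda_1$. Obtain $\Delta_1$ by clipping the eigenvalues of $\Delta$ to $[-t,t]$, and set $\Delta_2=\Delta-\Delta_1$. Only eigenvalues with index $k$ or $D+1-k$, where $k\le h$, are clipped. Each such pair contributes at most $\gamma_k^2/\bar\lambda^2$ to $\|\Delta_2\|_2^2$. Hence $\|\Delta_2\|_2\le18$. ∎

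*Proof of Theorem 1.* Put $K_1=\max\{K_0,20\}$ and $c=K_1^{-120}$. The hypotheses depend only on the spectrum, so in each part it suffices to prove separability.

(a) AS implies APPT. Conversely, let $\rho$ be APPT. If $d\le3$, then $R(\rho)\le2$ and (1) applies. If $d\ge4$, Lemma 5 gives $\rho\propto I+\Delta$ with

$$\|\Delta\|_2\le18+\frac{\sqrt D}{d-2}\le20\sqrt{d_B/d_A}. \tag{20}$$

For $K=K_1\sqrt{d_B/d_A}$ we have $\|\Delta\|_2\le K$ and $\|\Delta\|\le R(\rho)-1\le K^{-120}$. Theorem 2, applied to the pair $(0,\Delta)$, shows that $\rho$ is separable.

(b) If $d<8/\eta$, then $R(\rho)-1\le\eta/4<2/(d-1)$, and $\rho$ itself satisfies (1).

Otherwise we use Lemma 5. The state $(1-\eta)\rho+\eta I/D$ is PPT and proportional to $I+\beta\Delta_1+\beta\Delta_2$, where

$$\beta=\frac{(1-\eta)\bar\lambda}{(1-\eta)\bar\lambda+\eta/D}\le\frac{1-\eta}{1-\eta/2}\le1-\frac\eta2 .$$

Here we used $\bar\lambda\le R(\rho)/D\le2/D$. Take $K=K_1/\eta$. Both $2/d$ and $1/K$ are at most $\eta/4$, so $\beta\le(1-2/d)(1-1/K)$. It follows that

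$$\|\beta\Delta_1\|\le\frac{1-1/K}d,\qquad\|\beta\Delta_2\|_2\le K,\qquad\|\beta\Delta_2\|\le c\,\eta^{120}=K^{-120}.$$

Theorem 2 completes the proof. ∎

## G. Absolutely separable states missed by earlier criteria

*Proof of Corollary 1.* Put $k=\ell(\ell-1)/2$ and $t=2/(\ell-1)\le c$. Every unitary conjugate of $\rho$ is proportional to $I+\Delta$, with $0\le\Delta\le tI$ and $\operatorname{rank}\Delta\le k$.

Let $\psi$ be a unit vector with Schmidt coefficients $x$. Then

$$\operatorname{Tr}\bigl(\Delta\,|\psi\rangle\langle\psi|^\Gamma\bigr)\ge-t\,\Sigma,$$

where $\Sigma$ is the sum of the $k$ largest products $x_ix_j$ with $i<j$. We can write $\Sigma=\frac12x^T\mathsf Ax$, where $\mathsf A$ is the adjacency matrix of a graph with $k$ edges. By Stanley's bound [17], the largest eigenvalue of such a matrix is at most $(\sqrt{1+8k}-1)/2=\ell-1$. Hence $t\Sigma\le1$, so $\rho$ is APPT. By Theorem 1(a) it is AS.

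For optimality, let $\Pi$ project onto the antisymmetric subspace of $\mathbb C^\ell\otimes\mathbb C^\ell\subseteq\mathbb C^d\otimes\mathbb C^d$. It has rank $k$, and $\Pi^\Gamma$ has the eigenvalue $-(\ell-1)/2$. Thus $I+t'\Pi$ fails to be PPT for every $t'>t$. ∎

We now show that the AS state $\rho_\ell=(I+t\Pi)/(D+\ell)$ escapes the earlier criteria when $d>k$. Consider the affine function

$$f(\sigma)=D\operatorname{Tr}(\Pi\sigma)-k .$$

If $\sigma$ lies in the purity ball, then

$$f(\sigma)\le D\,\Bigl\|\Pi-\frac kDI\Bigr\|_2\,\Bigl\|\sigma-\frac ID\Bigr\|_2\le\sqrt{\frac{k(D-k)}{D-1}}\le\sqrt k .$$

If the eigenvalues of $\sigma$ satisfy (2), we drop the nonnegative differences $\lambda_j-\lambda_{D-j}$ with $j>k$ and obtain

$$\operatorname{Tr}(\Pi\sigma)\le\sum_{j=1}^k\lambda_j\le\lambda_D+\sum_{j=0}^k\lambda_{D-j}\le\frac{k+2}D .$$

So $f(\sigma)\le2$ in this case. Since $k\ge6$, we have $f\le\sqrt k$ on the convex hull of the two regions. On the other hand, $D>k^2$ and $\ell\le k$ give

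$$f(\rho_\ell)=\ell\,\frac{D-k}{D+\ell}\ge\ell\,\frac{k-1}{k+1}\ge\frac{5\ell}7>\frac\ell{\sqrt2}>\sqrt k .$$

Therefore $\rho_\ell$ lies outside this convex hull.

## H. Volume of the absolutely separable spectra

*Proof of Corollary 2.* The bound is trivial for $d\le3$, so let $d\ge4$. Draw an unordered spectrum $(p_1,\dots,p_D)$ uniformly from the APPT set, and put $\delta_i=Dp_i-1$.

The multiple of the identity closest to a state $\rho$ in Hilbert–Schmidt norm is $I/D$. In Lemma 5 we have $\bar\lambda\le\lambda_h\le1/h\le3/D$. The bound (20) uses only that $\rho$ is APPT, so

$$\Bigl(\sum_i\delta_i^2\Bigr)^{1/2}=D\,\Bigl\|\rho-\frac ID\Bigr\|_2\le D\bar\lambda\,\|\Delta\|_2\le60 .$$

The APPT set is convex and permutation invariant. Each $\delta_i$ therefore has a log-concave distribution, with $\mathbb E\,\delta_i^2\le(60/d)^2$. A log-concave random variable $X$ with $\mathbb EX^2\le v^2$ satisfies $\Pr(|X|>sv)\le e^{1-s}$ for all $s>0$ [18]. A union bound gives

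$$\Pr\Bigl(\max_i|\delta_i|>\frac c3\Bigr)\le d^2e^{1-cd/180}.$$

Outside this event, $R\le(3+c)/(3-c)\le1+c$, and Theorem 1(a) applies. ∎

## I. The threshold for PPT entanglement

**Lemma 6.** *Let $q\ge5$, $d_A\ge q$ and $d_B>q(q-1)/2$. There is a PPT entangled state proportional to $I+\Delta$, with $\|\Delta\|\le3/(q-1)$ and $\|\Delta\|_2=\sqrt q$.*

*Proof.* Choose orthonormal vectors $e_0$ and $e_{jk}$, $1\le j<k\le q$, in $\mathcal H_B$, and put $e_{kj}=-e_{jk}$. The vectors

$$\psi_k=\frac1{\sqrt{q-1}}\sum_{j\le q,\ j\ne k}|j\rangle\otimes e_{jk}\quad(1\le k\le q),\qquad\chi=|1\rangle\otimes e_0$$

are orthonormal. Let $P_\phi$ project onto the span of $\cos\phi\,\psi_1+\sin\phi\,\chi$ and $\psi_2,\dots,\psi_q$.

Put $F_{ij}^\pm=(|i\rangle\langle j|\pm|j\rangle\langle i|)\otimes I$. For every $X\ge0$,

$$I\otimes X_B\pm X^\Gamma=\frac12\sum_{ij}F_{ij}^\pm X(F_{ij}^\pm)^\dagger\ge0 .$$

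Hence $\|P_0^\Gamma\|\le\|(P_0)_B\|=2/(q-1)$. Fix $\phi\in(0,\pi/2)$ so small that $\Delta=-P_\phi^\Gamma$ has norm at most $3/(q-1)$. Then $I+\Delta>0$, $\|\Delta\|_2=\sqrt q$, and $(I+\Delta)^\Gamma=I-P_\phi\ge0$.

It remains to show that $I-P_\phi$ is entangled. Let $a\otimes b$ lie in its range, and put $c_k=\langle\psi_k|a\otimes b\rangle$ and $b_0=\langle e_0|b\rangle$. Then

$$c_2=\dots=c_q=0,\qquad c_1\cos\phi+a_1b_0\sin\phi=0 .$$

Antisymmetry of the $e_{jk}$ gives $\sum_ka_kc_k=0$, so $a_1c_1=0$. Multiplying the second displayed equation by $a_1$ now gives $a_1b_0=0$, and hence $c_1=0$.

Every product vector in the range of $I-P_\phi$ is thus orthogonal to $\cos\phi\,\chi-\sin\phi\,\psi_1$, which itself belongs to that range. The range of a separable operator is spanned by product vectors [19]. Therefore $I-P_\phi$ is entangled, and so is $I+\Delta$. ∎

Taking $K=\sqrt q$ shows that Theorem 2 fails if $K^{-120}$ is replaced by $4K^{-2}$.

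*Proof of Corollary 3.* Let $d\ge K_0^{121}$ and put $K=d^{1/121}$. Probabilistic unital channels cannot increase $R$. If $R(\rho)-1\le2K^{-120}$, every state obtainable from $\rho$ is therefore proportional to $I+\Delta$ with

$$\|\Delta\|\le K^{-120},\qquad\|\Delta\|_2\le d\,\|\Delta\|\le K .$$

By Theorem 2, such a state is separable whenever it is PPT.

For the second statement, take the largest $q$ with $q(q-1)/2<d$. Lemma 6 gives a PPT entangled state $\sigma$ with

$$R(\sigma)\le\frac{q+2}{q-4}=1+O(d^{-1/2}).$$

Every full-rank state with at least this ratio can be converted into $\sigma$ with nonzero probability [9, 14]. ∎

## J. Proof of Proposition 1

We start from the block estimates used in Refs. [8, 9]. Let $W$ be block-positive, and put $t_i=\operatorname{Tr}W_{ii}$. For every $b\in\mathcal H_B$, block-positivity gives

$$|\langle b|W_{ij}|b\rangle|^2\le\langle b|W_{ii}|b\rangle\,\langle b|W_{jj}|b\rangle .$$

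Evaluate $\operatorname{Tr}(UW_{ij})$ in an eigenbasis of a unitary $U$ and apply Cauchy–Schwarz. Maximizing over $U$ yields $\|W_{ij}\|_1\le\sqrt{t_it_j}$. Consequently,

$$|\operatorname{Tr}(W\Delta)|\le\sum_{ij}\sqrt{t_it_j}\,\|\Delta_{ji}\|\le s\operatorname{Tr}W,\qquad s^2:=\sum_{ij}\|\Delta_{ij}\|^2 .$$

Let $X_{ij}$ be the leading term in the singular value decomposition of $\Delta_{ij}$, and put $X=\sum_{ij}|i\rangle\langle j|\otimes X_{ij}$. Then

$$\operatorname{rank}X\le d^2,\qquad\|X\|_2=s,\qquad\operatorname{Tr}(X^\dagger\Delta)=s^2 .$$

Let $\Pi$ project onto the range of $X$. The hypothesis gives $\operatorname{Tr}(\Pi\Delta^2)\le1$, so

$$s^2=\operatorname{Tr}(X^\dagger\Pi\Delta)\le\|X\|_2\,\|\Pi\Delta\|_2\le s .$$

Thus $s\le1$, and $\operatorname{Tr}[W(I+\Delta)]\ge0$ for every block-positive $W$. Hence $\rho$ is separable. The hypothesis depends only on the spectrum, so $\rho$ is absolutely separable. ∎
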